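# Spreadable orderings and card shuffles: an optimal finite theorem and the classification of shuffle imbedding shuffles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jacka and Warren showed that a random ordering of the integers whose law is invariant under increasing maps is a mixture of paintbox orderings. We strengthen this theorem in two ways. First, we prove it for orderings of a finite set of $N$ points, with total variation error $O(k^4/N)$ on $k$ points. The rate $1/N$ is optimal. Second, we remove the conditional independence hypothesis from the card-shuffling form of the theorem: every consistent family of stationary random walks on the symmetric groups comes from a paintbox mixture, up to time reversal. This solves the problem with which their paper ends.

## 1. Introduction

Write $[n]=\{1,\dots,n\}$. The *pattern* of a total order $\lhd$ on $\{i_1<\dots<i_k\}$ is the permutation $\pi\in S_k$ with $\pi(a)<\pi(b)$ iff $i_a\lhd i_b$.

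A random total order on a set of integers is *spreadable* if, for each $k$, the patterns of all $k$-element subsets have the same law $p_k$. On $\mathbb Z$ this is the $\mathcal I$-invariance of [JW]. Spreadable orders on $\mathbb N$ and on $\mathbb Z$ give the same families $(p_k)$. A random sequence is *spreadable* if its subsequences of equal length have the same law.

A *paintbox* is a family of disjoint open subintervals of $(0,1)$, each carrying a sign. It defines a random order through i.i.d. uniform variables $X_i$. If $X_i$ and $X_j$ lie in the same interval, then $i$ and $j$ are ordered naturally when the sign is $+$, and in reverse when it is $-$. Otherwise they are ordered as $X_i$ and $X_j$ are. These are the orders $\mathbb P^\mu$ of [JW], with $\mu$ quasi-uniform, in the language of [GO]. Let $\mathcal M_k$ be the set of laws on $S_k$ of patterns of paintbox mixtures.

### Previous results

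The main theorem of Jacka and Warren [JW, Theorem 3.4] is the following representation.

> Every spreadable order on $\mathbb Z$ is a mixture of paintbox orders.

It has an equivalent form for card shuffling. Let $(\lhd_h)_{h\ge0}$ be random orders on $\mathbb N$. Let $\rho_h^n$ be the pattern of $[n]$ under $\lhd_h$, and put $\sigma^n_h=\rho^n_h(\rho^n_{h-1})^{-1}$. Call $(\lhd_h)$ a *consistent shuffling process* with step laws $(p_n)$ if, for every $n$,

* $\rho_0^n$ is uniform on $S_n$, and
* the steps $\sigma_1^n,\sigma^n_2,\dots$ are i.i.d. with law $p_n$ and independent of $\rho^n_0$.

The kernels of these processes are the *shuffle imbedding shuffles* of [JW].

The process has *type 1* if, for all $m<n$, $\rho^m_{h+1}$ is conditionally independent of $\rho^n_h$ given $\rho^m_h$. It has *type 2* if the same holds with $\rho^m_{h-1}$ in place of $\rho^m_{h+1}$. By [JW, Section 4], the representation is equivalent to the statement that the step laws of a type 1 process are the pattern laws of a paintbox mixture. Type 2 follows by time reversal. Jacka and Warren end by asking whether there are any other consistent shuffling processes.

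I know of no previous answer. For quotients of a walk on a single finite group, Crane, Gutiérrez, Russell and Wildon [CGRW] show that the Markov property can survive when the analogues of both types fail.

Gnedin and Olshanski [GO] used the representation to identify the boundary of the zigzag graph. Tarrago [T] proved that large uniform permutations with a prescribed descent set have paintbox limits. That hypothesis is different from spreadability.

For finite spreadable orders, the only effective distributional approximation I know is the general theorem on approximately spreadable arrays of Dodos, Tyros and Valettas [DTV, Theorem 1.4]. It approximates $p_k$ within $\varepsilon$ by the marginal of an infinite spreadable array once $N\ge\exp\exp\exp\exp(2^{8+7k^2}\varepsilon^{-2})$. For finite *exchangeable sequences*, the sharp rate $1/N$ is due to Diaconis and Freedman [DF].

### New results

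**Theorem A.** There is an absolute constant $C$ such that every spreadable order on $[N]$ satisfies
$$d_{TV}(p_k,\mathcal M_k)\le \frac{Ck^4}{N}\qquad(k\le N).$$
For every $N\ge3$ there is a spreadable order on $[N]$ with $d_{TV}(p_k,\mathcal M_k)\ge 1/(14N)$ for all $3\le k\le N$.

So the dependence on $N$ is optimal. I do not claim that the power of $k$ is.

Theorem A contains the Jacka–Warren representation as the limit $N\to\infty$. Indeed, paintboxes form a compact metrizable space on which pattern probabilities are continuous [GO]. Hence an infinite spreadable order has $p_k\in\mathcal M_k$ for every $k$, and a weak limit of the mixing measures works for all $k$ at once.

For a law $p$ on $S_n$, put $\check p(\sigma)=p(\sigma^{-1})$.

**Theorem B.** A sequence $(p_n)$ consists of the step laws of a consistent shuffling process if and only if $(p_n)$ or $(\check p_n)$ is the sequence of pattern laws of a paintbox mixture. In particular, every shuffle imbedding shuffle has type 1 or type 2.

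Theorem B rests on a rigidity property of order statistics. Let $\Delta_k=\{0<v_1<\dots<v_k<1\}$. Let $V^n\in\Delta_n$ be the order statistics of $n$ independent uniform variables, and let $V^n_S$ be the subvector indexed by $S\subseteq[n]$.

**Theorem C.** Let $f:\Delta_k\to\mathbb R$ and $g:\Delta_m\to\mathbb R$ be bounded and measurable. Suppose that
$$\operatorname{Cov}\big(f(V_S^n),g(V^n_T)\big)=0$$
for all $n$ and all $S,T\subseteq[n]$ with $|S|=k$ and $|T|=m$. Then $f$ or $g$ is constant almost everywhere.

## 2. Proof of Theorem A

**Lemma 1.** Let $\xi_1,\dots,\xi_n$ be a spreadable sequence with values in a finite set.

(a) For every set $A$, the indicators $1_A(\xi_r)$ are exchangeable. In particular, a given $\xi_r$ is the only term in $A$ with probability at most $1/n$.

(b) If $n\ge4$, then for all real functions $f,g$,
$$|Ef(\xi_1)g(\xi_2)-Ef(\xi_2)g(\xi_1)|\le\frac{16}{n}\|f(\xi_1)\|_2\|g(\xi_1)\|_2 .$$

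*Proof.* (a) This is the argument of [JW]. The expectation of a product of distinct indicators depends only on the number of factors. These expectations determine the joint law by inclusion–exclusion.

(b) Put $\zeta=e^{2\pi i/n}$, $X=\sum_r\zeta^rf(\xi_r)$ and $Y=\sum_r\zeta^rg(\xi_r)$. Since $\sum_r\zeta^r=0$,
$$E|X|^2=n\big(Ef(\xi_1)^2-Ef(\xi_1)f(\xi_2)\big)\le2n\|f(\xi_1)\|_2^2,$$
and similarly for $Y$. If $D$ is the quantity to be bounded, then
$$|\operatorname{Im}EX\overline Y|=D\sum_{d=1}^{n-1}(n-d)\sin\frac{2\pi d}{n}=D\,\frac n2\cot\frac\pi n .$$
Now use Cauchy–Schwarz and $\tan(\pi/n)\le4/n$. ∎

We first build an empirical paintbox. We then find the leading term of its error, which we can bound directly only by $O_k(\log N/N)$. Finally we cancel that term by merging intervals of the paintbox with small probability.

All implied constants in this section are absolute. We may assume $k\ge2$ and $N\ge C_0k^4$ for a large absolute constant $C_0$. Put $n=k\lfloor N/(5k)\rfloor$. Then $n\ge N/10$, $k\le n^{1/4}$, and $n$ is as large as we wish.

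Split $[5n]$ into consecutive segments $L,B^-,B,B^+,R$ of length $n$. Put $M=B^-\cup B\cup B^+$, and cut $M$ into $3k$ consecutive *blocks* of length $n/k$.

### Step 1. The empirical paintbox

As in [JW], we locate an element by comparing it with earlier and later ones. For $i\in M$ let
$$\tau_i=\#\{r\in L\cup R:r\lhd i\}\in\mathcal X:=\{0,\dots,2n\}.$$
Give $x\in\mathcal X$ the sign $o(x)=-$ if $x\ge1$ and the $x$-th $\lhd$-smallest element of $L\cup R$ lies in $R$. Otherwise put $o(x)=+$.

For $\mathbf x\in\mathcal X^k$, order the *slots* $1,\dots,k$ by the values $x_1,\dots,x_k$. Break ties at a value $x$ naturally if $o(x)=+$, and in reverse if $o(x)=-$. Call the resulting pattern $\pi(\mathbf x)$.

Applied to the $\tau_i$, this rule misorders a given pair $i<j$ in $M$ with probability at most $2/n$. To see this, note that an error requires $\tau_i=\tau_j$, and consider two cases.

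* Suppose $o(\tau_i)=+$ and $j\lhd i$. Then $j$ is the only $r\in\{j\}\cup R$ such that $r\lhd i$ and no element of $L$ lies $\lhd$-between $r$ and $i$.
* Suppose $o(\tau_i)=-$ and $i\lhd j$. Then $i$ is the only $r\in L\cup\{i\}$ such that $r\lhd j$ and no element of $R$ lies $\lhd$-between $r$ and $j$.

In each case the indicators of the stated property form a spreadable sequence in $r$, so Lemma 1(a) applies.

Fix $\varphi:S_k\to[-1,1]$, and write $\varphi(\mathbf x)$ for $\varphi(\pi(\mathbf x))$. For $\sigma\in S_k$ put
$$e_\sigma=E\varphi(\tau_{t_{\sigma(1)}},\dots,\tau_{t_{\sigma(k)}}),\qquad t_1<\dots<t_k\text{ in }M .$$
By spreadability this does not depend on the $t_r$.

Let $w$ be the empirical measure of $(\tau_i)_{i\in M}$. Let $Q_0$ be the law of $\pi(X_1,\dots,X_k)$ for $X_r$ i.i.d. with law $w$. This is the pattern law of the random paintbox with lengths $w(x)$ and signs $o(x)$. The bound on misordered pairs, and a comparison of sampling with and without replacement as in [DF], give
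$$p_k(\varphi)=e_{\rm id}+O(k^2/n),\qquad EQ_0(\varphi)=\frac1{k!}\sum_\sigma e_\sigma+O(k^2/n).\tag{1}$$

### Step 2. Two estimates

Let $\mathcal F$ be generated by the restriction of $\lhd$ to $[5n]\setminus B$. The signs $o$ are $\mathcal F$-measurable. Given $\mathcal F$, the sequence $(\tau_b)_{b\in B}$ is spreadable. Let $u$ be the conditional law of one of its terms. For $b<b'$ in $B$ define
$$a(x,y)=P(\tau_b=x,\tau_{b'}=y\mid\mathcal F)-P(\tau_b=y,\tau_{b'}=x\mid\mathcal F),\qquad \delta(y)=\sum_{x<y}a(x,y).$$
By Lemma 1(b),
$$\Big|\sum_{x,y}a(x,y)f(x)g(y)\Big|\le\frac{16}n\|f\|_{L^2(u)}\|g\|_{L^2(u)}.\tag{2}$$

Put $\ell=\lceil\log_2(2n+1)\rceil$ and $|\delta|(A)=\sum_{y\in A}|\delta(y)|$. For every $y$ and every interval $A\subseteq\mathcal X$,
$$|\delta(y)|\le\frac{16}n,\qquad|\delta|(A)\le\frac{16+8\ell\,u(A)}n.\tag{3}$$
The first bound is immediate from (2). For the second, write
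$$|\delta|(A)=\sum_{y\in A}\sum_{x<y}a(x,y)\operatorname{sgn}\delta(y).$$
The terms with $x\notin A$ contribute at most $16/n$. Repeated bisection partitions $\{(x,y)\in A^2:x<y\}$ into at most $\ell$ levels of rectangles $A'\times A''$, and the intervals used within one level are disjoint. By (2), a rectangle contributes at most $8(u(A')+u(A''))/n$. This proves (3).

Next let $\varepsilon=n^{-1/3}$, and let $w_T$ be the empirical measure of the $\tau_i$ in a block $T$. Let $\Omega_1$ be the event that $|w_T(A)-w(A)|\le\varepsilon$ for all blocks $T$ and all intervals $A$.

For fixed $A$, the indicators $(1_A(\tau_i))_{i\in M}$ are exchangeable. Condition on their sum and apply Hoeffding's inequality for sampling without replacement [H2]. A union bound gives
$$P(\Omega_1^c)\le6k(2n+1)^2e^{-2\varepsilon^2n/k}\le\varepsilon^2,$$
because $\varepsilon^2n/k\ge n^{1/12}$.

Put $\Omega_2=\Omega_1\cap\{P(\Omega_1^c\mid\mathcal F)\le\varepsilon\}$. By Markov's inequality, $P(\Omega_2^c)\le2\varepsilon$. For blocks $T\subseteq B$ and $T'\subseteq B^-$, we have $u=E[w_T\mid\mathcal F]$, while $w_{T'}$ is $\mathcal F$-measurable. So $|u(A)-w_{T'}(A)|\le3\varepsilon$ on $\Omega_2$, and hence
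$$|u(A)-w(A)|\le4\varepsilon\quad\text{on }\Omega_2,\text{ for every interval }A.\tag{4}$$

### Step 3. The leading error term

Let $i<j$ be slots, let $y\in\mathcal X$, and let $z$ assign values in $\mathcal X$ to the other $k-2$ slots. If $y$ occurs in $z$, put $c_{ij}(y;z)=0$. Otherwise place both $i$ and $j$ at $y$. Let $c_{ij}(y;z)$ be the value of $\varphi$ with $i$ just below $j$, minus its value with $j$ just below $i$. Define
$$q(y)=\sum_{i<j}\int c_{ij}(y;z)\,w^{\otimes(k-2)}(dz),$$
so that $|q|\le k^2$. We claim that
$$p_k(\varphi)=E\Big[Q_0(\varphi)+\frac12\sum_y\delta(y)q(y)\Big]+O(k^4/n).\tag{5}$$

Suppose that $i<j$ and $\sigma(j)=\sigma(i)+1$. Let $\sigma'$ be $\sigma$ with these two values exchanged. To compute $e_\sigma-e_{\sigma'}$, take $t_{\sigma(i)}$ and $t_{\sigma(j)}$ in $B$. Choose the earlier $t_r$ uniformly from successive blocks of $B^-$, and the later ones uniformly from successive blocks of $B^+$, independently of each other and of $\lhd$.

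Let $Z$ be the resulting vector of values in the slots other than $i,j$. Given $\mathcal F$, its coordinates are independent, each with a law $w_T$, and $Z$ is independent of $(\tau_b)_{b\in B}$. Therefore
$$e_\sigma-e_{\sigma'}=E\sum_{x,y}a(x,y)\,\varphi_{ij}(x,y;Z),$$
where $\varphi_{ij}(x,y;z)$ is $\varphi$ evaluated with $x$ in slot $i$, $y$ in slot $j$, and $z$ elsewhere.

A fixed $z$ partitions $\mathcal X$ into at most $2k$ intervals: the singletons occurring in $z$, and the gaps they leave. On a product of two different parts $\varphi_{ij}$ is constant, so by (2) that product contributes $O(1/n)$.

Since $a$ is antisymmetric, the square of a singleton contributes nothing. The square of a gap $A$ contributes
$$\sum_{x<y\text{ in }A}a(x,y)c_{ij}(y;z)=\sum_{y\in A}\delta(y)c_{ij}(y;z)+O(1/n),$$
again by (2). Hence
$$e_\sigma-e_{\sigma'}=E\sum_y\delta(y)c_{ij}(y;Z)+O(k^2/n).$$

As a function of any one coordinate of $z$, $c_{ij}(y;z)$ is bounded by $2$ and is constant on each of at most $2k$ intervals. On $\Omega_1$, replacing the laws $w_T$ by $w$ one at a time therefore changes its integral by $O(k^2\varepsilon)$. We also have $|\delta|(\mathcal X)=O(\ell/n)$, $\varepsilon\ell=O(1)$ and $P(\Omega_1^c)\le\varepsilon^2$. Thus
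$$e_\sigma-e_{\sigma'}=E\sum_y\delta(y)\int c_{ij}(y;z)\,w^{\otimes(k-2)}(dz)+O(k^2/n).$$

Every permutation is reached from the identity by such exchanges, one for each of its inversions $(i,j)$. Each pair $i<j$ is an inversion of exactly half of all permutations. Averaging over $\sigma$ and using (1) proves (5).

### Step 4. Cancelling the leading term

For an interval $J\subseteq\mathcal X$ and a sign $s$, merge the paintbox intervals indexed by $J$ into one interval with sign $s$. Let $Q_{J,s}\in\mathcal M_k$ be the resulting pattern law.

For $X_1,\dots,X_k$ i.i.d. with law $w$, let $D_{ij}$ be the event that $X_i,X_j\in J$ and $\pi(X)$ orders the slots $i<j$ contrary to $s$. Its probability $\gamma_{J,s}$ does not depend on $i<j$. If $J$ contains disjoint intervals $J'$ and $J''$, then $\gamma_{J,s}\ge w(J')w(J'')$. For every $y\in J$,
$$Q_{J,s}(\varphi)-Q_0(\varphi)=\gamma_{J,s}\big(s\,q(y)+O(k^3w(J))\big).\tag{6}$$

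To prove (6), use the same sample $X$ for both laws. If at most two $X_r$ lie in $J$, merging changes $\varphi$ by exactly
$$s\sum_{i<j}1_{D_{ij}}\,c_{ij}\big(y;(X_r)_{r\ne i,j}\big).$$
In general, the change differs from this expression by at most $4\sum_{i<j}\sum_{r\ne i,j}1_{D_{ij}}1_{\{X_r\in J\}}$. Taking expectations gives (6).

We now define a random $Q\in\mathcal M_k$ that does not depend on $\varphi$. Going from left to right, cut off from $\mathcal X$ minimal intervals of $u$-mass at least $1/\ell$. Call them *pieces*. There are between $1$ and $\ell$ pieces, and a remainder of mass less than $1/\ell$. A piece consists of an interval of mass less than $1/\ell$ and one more point. By (3), each piece and the remainder have $|\delta|$-mass at most $40/n$.

If there is only one piece, or if $\Omega_2$ fails, put $Q=Q_0$. In these two cases the term $\sum_y\delta(y)q(y)$ contributes $O(k^2/n)$ and $O(k^2\varepsilon\ell/n)$, respectively, to the expectation in (5).

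Otherwise group consecutive pieces in pairs, and attach any unpaired piece and the remainder to the last group. This partitions $\mathcal X$ into at most $\ell$ intervals $J$, each with $|\delta|(J)\le160/n$. By (4), $\gamma_{J,s}\ge1/(4\ell^2)$ for both signs.

Put $\delta(J)=\sum_{y\in J}\delta(y)$, and let $s_J$ be its sign (either sign if it is zero). Set
$$\eta_J=\frac{s_J\,\delta(J)}{2\gamma_{J,s_J}},\qquad Q=Q_0+\sum_J\eta_J(Q_{J,s_J}-Q_0).$$
We have $\eta_J\ge0$ and $\sum_J\eta_J\le320\ell^3/n\le1$, so $Q\in\mathcal M_k$. Applying (6) at each $y\in J$ gives
$$\eta_J(Q_{J,s_J}-Q_0)(\varphi)=\frac12\sum_{y\in J}\delta(y)q(y)+O\big(k^3w(J)/n\big).$$
Sum over $J$, take expectations, and compare with (5). We obtain
$$|p_k(\varphi)-EQ(\varphi)|=O(k^4/n)$$
for every $\varphi$. Since $EQ\in\mathcal M_k$, the upper bound follows.

### The lower bound

For an order on $[3]$, put
$$\Phi=\tfrac12\big(3\cdot1\{\text{the pattern is monotone}\}-1\big)-\big(1\{1\lhd2\}-1\{2\lhd1\}\big)+\tfrac14 .$$
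Consider a paintbox with lengths $\lambda_r$ and signs $s_r$, and condition on the unordered sample of three points. The pattern is monotone with probability $1$ if the points lie in one interval, and with probability $1/3$ otherwise. Hence
$$E\Phi=\sum_r\lambda_r^3-\sum_rs_r\lambda_r^2+\tfrac14=E(W-\tfrac12)^2\ge0,$$
where $W$ is the signed length of the interval containing $X_1$, or $0$ if there is none.

Now let $N'\in\{N,N+1\}$ be even. Put a uniformly random half of $[N']$ below the other half, order each half naturally, and restrict to $[N]$. This order is spreadable, and the same calculation gives
$$E\Phi=\frac{N'-4}{4(N'-1)}-\frac{N'-2}{2(N'-1)}+\frac14=-\frac1{4(N'-1)}\le-\frac1{4N}.$$
Since $-5/4\le\Phi\le9/4$, the distance from $\mathcal M_k$ is at least $1/(14N)$ for every $k\ge3$. ∎

## 3. Proof of Theorem C

Extend $f$ and $g$ by zero. Throughout, $\psi\in C_c^\infty(\Delta_k)$ and $\chi\in C_c^\infty(\Delta_m)$ are real test functions. Let $(f\psi)_i(x)$ be the integral of $f\psi$ over all coordinates except the $i$-th, which is set to $x$. Define a bounded function on $\mathbb R$ by
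$$a_\psi(x)=\sum_{i=1}^k\Big[(f\psi)_i(x)+\int f(v)\,\partial_i\psi(v)\,1_{\{x\le v_i\}}\,dv\Big].$$
Define $b_\chi$ in the same way from $g$ and $\chi$.

If $\operatorname{supp}\psi\subseteq[\alpha,\beta]^k$, then $a_\psi=0$ on $(\beta,\infty)$, and $a_\psi=a_\psi(0)=\int f\sum_i\partial_i\psi$ on $(-\infty,\alpha)$. By Fubini's theorem, for $H\in C^1[0,1]$ with $H(0)=0$,
$$\int_0^1a_\psi H'=\int f(v)\sum_i\partial_i\big(\psi(v)H(v_i)\big)\,dv.\tag{7}$$

**Lemma 2.** For all $\psi$ and $\chi$,
$$\int_0^1a_\psi b_\chi=\int_0^1a_\psi\int_0^1b_\chi .\tag{8}$$

*Proof.* We use the classical projection method for rank statistics. Let $X_1,\dots,X_n$ be the uniform sample and $F_n$ its empirical distribution function. Regard each $S$ as an increasing vector, and put
$$Y_n=n^{-k}\sum_{|S|=k}\psi(S/n)f(V_S^n)=n^{-k}\sum_{i_1,\dots,i_k}f(X_{i_1},\dots,X_{i_k})\,\psi\big(F_n(X_{i_1}),\dots,F_n(X_{i_k})\big).$$
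Expand $\psi$ to first order. The remainder is $O(\sup_{x\in[0,1]}|F_n(x)-x|^2)$. By the Dvoretzky–Kiefer–Wolfowitz inequality, its $L^2$ norm is $O(1/n)$. The main term is $n^{-k-1}\sum h(X_{i_0},\dots,X_{i_k})$, with the bounded kernel
$$h(x,v)=f(v)\Big[\psi(v)+\sum_i\partial_i\psi(v)\big(1_{\{x\le v_i\}}-v_i\big)\Big].$$
Terms with a repeated index contribute $O(1/n)$. The $k+1$ one-variable marginals of $h$ add up to $a_\psi$ plus a constant. Hoeffding's projection of a $U$-statistic [H1] therefore gives
$$Y_n=\text{const}+\frac1n\sum_{i=1}^na_\psi(X_i)+O_{L^2}(1/n).$$
The analogous statistic $Y_n'$ built from $g$ and $\chi$ has the same expansion with $b_\chi$. So $n\operatorname{Cov}(Y_n,Y_n')\to\operatorname{Cov}(a_\psi(X_1),b_\chi(X_1))$. By hypothesis, $\operatorname{Cov}(Y_n,Y'_n)=0$ for every $n$. ∎

**Lemma 3.** Suppose that, for some fixed $r$, every $a_\psi$ agrees a.e. on $(0,1)$ with a polynomial of degree at most $r$. Then $f$ is a.e. constant. The same holds for $b_\chi$ and $g$.

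*Proof.* Take an open box $I_1\times\dots\times I_k$ whose closure lies in $\Delta_k$, and fix $i$. Choose $H\in C_c^\infty(0,1)$ equal to $1$ on $I_i$ and to $0$ on the other $I_j$. By adding a smooth function supported in an interval disjoint from all the $I_j$, we can make $H$ orthogonal to all polynomials of degree at most $r$.

Integration by parts gives $\int_0^1a_\psi H'=0$. For $\psi$ supported in the box, (7) then says that $\int f\,\partial_i\psi=0$. So $f$ has zero distributional gradient on the connected open set $\Delta_k$. ∎

Let $c\in\{0,1\}$, and let $I\subseteq(0,1)$ be an open interval with endpoint $c$. Call $f$ *$c$-homogeneous on $I$* if, for every $\lambda\in(0,1]$,
$$f(c+\lambda(v-c))=f(v)\quad\text{for a.e. }v\in\Delta_k\cap I^k.$$
Here and below, affine maps act on each coordinate. If $I=(0,1)$ we just say *$c$-homogeneous*.

Put $D_c(f,\psi)=\int f\sum_i\partial_i((v_i-c)\psi)$. With $\psi_\lambda(v)=\lambda^{-k}\psi(c+(v-c)/\lambda)$, we have
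$$\frac d{d\lambda}\int f(c+\lambda(v-c))\psi(v)\,dv=-\lambda^{-1}D_c(f,\psi_\lambda).$$
So $f$ is $c$-homogeneous on $I$ if and only if $D_c(f,\psi)=0$ for all $\psi$ supported in $I^k$. By (7),
$$D_0(f,\psi)=\int_0^1a_\psi,\qquad D_1(f,\psi)=\int_0^1a_\psi-a_\psi(0).\tag{9}$$

**Lemma 4.** Either $f$ is $0$-homogeneous or $g$ is $1$-homogeneous.

*Proof.* Let $0<t<1$, let $\psi$ be supported in $(0,t)^k$, and let $\chi$ be supported in $(t,1)^m$. Then $\int_0^1a_\psi b_\chi=b_\chi(0)\int_0^1a_\psi$. By (8) and (9),
$$D_0(f,\psi)\,D_1(g,\chi)=0.$$
So for each $t$, either $f$ is $0$-homogeneous on $(0,t)$ or $g$ is $1$-homogeneous on $(t,1)$.

Let $s$ be the supremum of the $t$ for which the first alternative holds, with $s=0$ if there are none. Since test functions have compact support, $f$ is $0$-homogeneous on $(0,s)$ and $g$ is $1$-homogeneous on $(s,1)$. We are done unless $0<s<1$, which we now assume.

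For a $k$-set $S\subseteq[K]$ and an $m$-set $T\subseteq[L]$, put
$$F(x)=Ef(xV^K_S)\quad(0<x\le1),\qquad G(y)=Eg\big(y+(1-y)V^L_T\big)\quad(0\le y<1).$$
These functions are bounded. They are continuous because dilations act continuously on $L^1$. Moreover, $F$ equals a constant $\alpha$ on $(0,s]$, and $G$ equals a constant $\beta$ on $[s,1)$.

Let $n\ge K+L+2$ and $T'=T+n-L$. Given $V^n_{K+1}=x$ and $V^n_{n-L}=y$, the lowest $K$ and the highest $L$ order statistics are independent. They are distributed as $xV^K$ and $y+(1-y)V^L$. Therefore
$$E\big[(f(V^n_S)-\alpha)(g(V^n_{T'})-\beta)\big]=E\big[(F(V^n_{K+1})-\alpha)(G(V^n_{n-L})-\beta)\big].$$
The right side is zero, since always $V^n_{K+1}\le s$ or $V^n_{n-L}\ge s$. The left side factorizes by hypothesis. Using the beta densities of the two order statistics, we get
$$\int_0^1(F(x)-\alpha)x^K(1-x)^{n-K-1}dx\ \cdot\int_0^1(G(y)-\beta)y^{n-L-1}(1-y)^Ldy=0$$
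for every $n\ge K+L+2$.

One of the two factors thus vanishes on a set of $n$ with $\sum1/n=\infty$. By the Müntz–Szász theorem, a bounded function on $[0,1]$ is zero a.e. if its moments vanish on a set of positive integers whose reciprocals have infinite sum. Hence $F$ or $G$ is constant.

This holds for every pair of choices $(K,S)$ and $(L,T)$. So either all the functions $F$ are constant, or all the functions $G$ are.

In the first case, $F(\lambda)=F(1)$ says that $f(\lambda v)-f(v)$ is orthogonal to the density of every $V_S^K$. Up to constant factors, these densities are the functions
$$v_1^{r_0}(v_2-v_1)^{r_1}\cdots(1-v_k)^{r_k},\qquad r_0,\dots,r_k\ge0.$$
They span all polynomials, so $f$ is $0$-homogeneous. In the second case $g$ is $1$-homogeneous, by the same argument. ∎

*Proof of Theorem C.* Apply Lemma 4 to $(f,g)$ and to $(g,f)$. The hypothesis is preserved by exchanging $f$ and $g$, and by reflecting $[0,1]$. Up to these symmetries, only the two cases below remain.

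We use one more observation. Suppose that $A(x)=t+\lambda x$, with $\lambda>0$, maps $[0,1]$ into itself, and that $f\circ A=f$ a.e. on $\Delta_k$. A change of variables gives
$$a_{\psi\circ A^{-1}}=\lambda^{k-1}\,a_\psi\circ A^{-1}\quad\text{a.e. on }\mathbb R.\tag{10}$$
The corresponding statement holds for $g$.

*Case 1: $f$ and $g$ are both $0$-homogeneous.* Fix $a=a_\psi$ and $b=b_\chi$. Both vanish on $[1,\infty)$. By (8), (9) and (10),
$$\int_0^\infty a(x/\lambda)\,b(x/\mu)\,dx=0\qquad(0<\lambda,\mu\le1).$$
Put $\tilde a(t)=e^{-t/2}a(e^{-t})$, and define $\tilde b$ likewise. Since $\lambda/\mu$ takes every positive value, $\int\tilde a(t)\tilde b(t+r)\,dt=0$ for all real $r$.

So at each real frequency, the Fourier transform of $\tilde a$ or that of $\tilde b$ vanishes. Both functions vanish for $t<0$ and decay exponentially, so their transforms are real analytic. Hence $a=0$ or $b=0$ a.e. on $(0,1)$.

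As $\psi$ and $\chi$ were arbitrary, either all $a_\psi$ vanish or all $b_\chi$ vanish. Lemma 3 finishes this case.

*Case 2: $f$ is both $0$-homogeneous and $1$-homogeneous.* Every increasing affine map of $[0,1]$ into itself is a composition of contractions about $1$ and about $0$. So (10) holds for all such maps. By (9), each $a_\psi$ vanishes outside $(0,1)$ and has integral zero.

If all $a_\psi$ vanish a.e., Lemma 3 shows that $f$ is constant. Otherwise, by the Weierstrass theorem, we can fix $a=a_\psi$ and $r\ge1$ with $\int_0^1x^ra(x)\,dx\ne0$. For every $b=b_\chi$, (8) and (10) give
$$\int_0^1a(x)\,b(t+\lambda x)\,dx=0\qquad(t\ge0,\ \lambda>0,\ t+\lambda\le1).$$
Let $b_\epsilon$ be the convolution of $b$ with a smooth mollifier supported in $[-\epsilon,\epsilon]$. It satisfies the same identity for $t\in(\epsilon,1-\epsilon)$ and small $\lambda$. Differentiating $r$ times in $\lambda$ and letting $\lambda\downarrow0$ gives $b_\epsilon^{(r)}(t)=0$.

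Thus every $b_\chi$ agrees a.e. on $(0,1)$ with a polynomial of degree less than $r$. By Lemma 3, $g$ is constant. ∎

## 4. Proof of Theorem B

For $\sigma\in S_n$ and $T\subseteq[n]$, let $\sigma|_T\in S_{|T|}$ record the relative order of $(\sigma(t))_{t\in T}$. If the cards $[m]$ occupy the positions $T$ among the cards $[n]$ at time $h-1$, then
$$\sigma^m_h=\sigma^n_h|_T.\tag{11}$$

**Sufficiency.** This direction is in [JW], and we recall the argument. Let $(p_n)$ be the pattern laws of a spreadable order, and run the $p_n$-walk on $S_n$ from a uniform start. By (11), the next step of the first $m$ cards has law $p_m$ given the whole past of the $n$ cards. So the walks form a projective family, and the limiting process has type 1.

Extend this stationary process to all integer times and reverse time. The result is a consistent shuffling process of type 2, with step laws $(\check p_n)$.

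**Necessity.** Let $(\lhd_h)$ be any consistent shuffling process.

Relabelling the cards by $r\in S_n$ replaces $\rho^n_h$ by $\rho^n_hr$. This preserves the steps and the uniform independent start. So the law of the whole process is invariant under finite permutations of the labels.

Every $\rho^n_1$ is uniform. Hence the limits
$$U_i=\lim_{n\to\infty}\frac1n\#\{j\le n:j\lhd_1i\}$$
exist and are i.i.d. uniform, and $i\lhd_1j$ iff $U_i<U_j$. Thus $U=(U_i)$ and $\lhd_1$ generate the same $\sigma$-field, up to null sets. Let $V^n$ be the order statistics of $U_1,\dots,U_n$.

For $m\le n$, the Markov property of the walk on $S_n$ makes $\rho^m_0$ and $\rho^m_2$ conditionally independent given $\rho^n_1$. Let $n\to\infty$ and use martingale convergence. It follows that $\lhd_0$ and $\lhd_2$ are conditionally independent given $U$.

For $\beta\in S_m$, consider $P(\sigma^m_2=\beta\mid U)$. By relabelling invariance, it is invariant under finite permutations of $U_{m+1},U_{m+2},\dots$. The Hewitt–Savage law, applied with $U_1,\dots,U_m$ fixed, shows that it depends only on $U_1,\dots,U_m$. It is symmetric in these, because relabelling $[m]$ does not change $\sigma_2^m$.

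So this conditional probability equals $g_\beta(V^m)$ for a measurable $g_\beta:\Delta_m\to[0,1]$. In the same way, $P((\sigma^k_1)^{-1}=\alpha\mid U)=f_\alpha(V^k)$ for $\alpha\in S_k$.

By relabelling invariance, the same functions describe the steps of any fixed set of cards. The set of cards in given positions at time $1$ is determined by $U$. Therefore, for $S,T\subseteq[n]$ of sizes $k$ and $m$,
$$P\big((\sigma^n_1)^{-1}|_S=\alpha\mid U\big)=f_\alpha(V^n_S),\qquad P\big(\sigma^n_2|_T=\beta\mid U\big)=g_\beta(V^n_T).\tag{12}$$

The two events in (12) are conditionally independent given $U$. They are also independent, because $\sigma^n_1$ and $\sigma^n_2$ are. Consequently
$$\operatorname{Cov}\big(f_\alpha(V_S^n),g_\beta(V_T^n)\big)=0\qquad\text{for all }n,S,T.$$
By Theorem C, for every pair of permutations $\alpha,\beta$ of any sizes, $f_\alpha$ or $g_\beta$ is a.e. constant. So either all the $g_\beta$ are constant, or all the $f_\alpha$ are.

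In the first case $g_\beta=p_m(\beta)$, and (12) shows that $\sigma^n_2|_T$ has law $p_{|T|}$ for every $T$. By Kolmogorov's extension theorem, $(p_n)$ is the family of pattern laws of a spreadable order on $\mathbb N$. That order is a paintbox mixture, by Theorem A or by [JW]. In the second case the same conclusion holds for $(\check p_n)$.

The step laws determine the law of the process. So it is one of the type 1 or type 2 processes constructed above. ∎

**Remark.** The dichotomy fails for a single finite deck. On $S_3$, in one-line notation, give $123$ and $132$ probability $3/10$ each, and give $213$ and $231$ probability $1/5$ each. Start from the uniform law.

Cards 1 and 2 exchange their relative order with probability $1/2$ if card 3 is in position 1, and with probability $1/5$ otherwise. Suppose that, given the past of the pair, card 3 is in position 1 with probability $1/3$. Then an exchange has probability $3/10$. Card 3 ends in position 1 together with an exchange with probability $1/10$, and together with no exchange with probability $7/30$. In both cases its conditional probability of being in position 1 is again $1/3$.

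So the pair performs a random walk on $S_2$. Type 1 fails because $1/2\ne1/5$. Type 2 fails because, given an exchange, the new position of card 3 has law $(1/3,2/9,4/9)$, which is not uniform.
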